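\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem*{theono}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\pref}[1]{\textup{(\ref{#1})}}

\title{Skew polynomial rings and arithmetical mild pro-$2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mild pro-$p$-groups, restricted ramification, skew polynomial rings}

\begin{document}

\begin{abstract}
A short proof is given of G\"artner's theorem that the Galois group $G_S(2)$ is mild with Zassenhaus invariant $3$ if $S$ consists of $2$ and of primes congruent to $9$ modulo $16$ which are squares modulo one another. The initial forms of the relations turn out to define a skew polynomial ring over a free algebra, so that mildness can be read off from the definition. No use is made of R\'edei symbols, Massey products or any of the known mildness criteria.
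\end{abstract}

\maketitle

\section{Introduction}

For a prime number $p$ and a finite set $S$ of prime numbers, let $\Q_S(p)$ be the largest totally real pro-$p$-extension of $\Q$ in which no prime outside $S$ ramifies, and let $G_S(p)=\Gal(\Q_S(p)|\Q)$. The relations of such a group are usually known only to low order. The interest of \emph{mild} pro-$p$-groups lies in the fact that for them the lowest terms of the relations already determine the cohomological dimension and the graded group algebra. J.~Labute \cite{Lab} used this to find groups $G_S(p)$ of cohomological dimension $2$ with $p\notin S$. His method was carried over to arbitrary number fields by A.~Schmidt \cite{Sch}, and to $p=2$ by J.~Labute and J.~Min\'a\v{c} \cite{LM}.

In these works the relations begin in degree $2$. That they can also begin in degree $3$ is the main result of J.~G\"artner's paper \cite{Ga1}:

\begin{theono}[G\"artner; see Th.~\pref{main}]
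Let $n\ge 1$ and let $l_1,\ldots,l_n$ be distinct primes congruent to $9$ modulo $16$ with $\bigl(\frac{l_i}{l_j}\bigr)=1$ whenever $i\ne j$. For $S=\{2,l_1,\ldots,l_n\}$, the pro-$2$-group $G_S(2)$ is mild, its generator rank is $n+1$, its relation rank is $n$, and its Zassenhaus invariant is $3$.
\end{theono}

The proof in \cite{Ga1} obtains the ranks from the global Euler characteristic, and a presentation from a theorem of H.~Koch \cite{Koch}, using id\`elic class field theory and the Galois group of the maximal $2$-extension of $\Q_2$. Following M.~Morishita \cite{Mor} and D.~Vogel \cite{Vog}, the relations are then translated into triple Massey products, which are evaluated by R\'edei symbols. As G\"artner points out, only the products governed by the real subfield of $\Q(\zeta_{16})$ are needed at the end. They are fed, together with the shuffle identities, into the cohomological mildness criterion of \cite{Ga2}, which in turn rests on a theorem of D.~Anick \cite{An} and on a specially constructed monomial order. I.~Efrat \cite{Ef} has recently generalized that criterion by means of ordered monoids.

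The purpose of this note is to prove the theorem directly. We show that the relations have initial forms $[Y_i,X_i]$ with $Y_i=X_0^2+\cdots$. In characteristic $2$ one has
\[
 [X_0^2,X_i]=[X_0,[X_0,X_i]].
\]
Hence these forms do nothing more than prescribe how $X_0$ acts, as a derivation, on the free algebra generated by the $X_i$ and the $[X_0,X_i]$. The algebra they define is therefore a skew polynomial ring, and its Poincar\'e series is evident, whatever the remaining terms of the $Y_i$ may be. The presentation itself is also proved here. Apart from the decomposition laws in quadratic and cyclotomic fields, we take just two facts from number theory: the structure of tame local Galois groups and the description of the Brauer group of $\Q$. No local computation at the prime $2$ is required.

Several of the ideas are borrowed. The presentation is Koch's, and our derivation of it follows the lifting and twisting method of Scholz and Reichardt, cf.\ \cite{Se}, \S2.1. The use of $\Q(\zeta_{16})$ is taken from \cite{Ga1}. Treating commutators as new free variables is the idea of Lazard's elimination theorem, which Labute \cite{Lab} applied to strongly free sequences. The nearest relative of our algebraic step is found in the work of A.~Jaikin-Zapirain and H.~Souza \cite{JS}, who describe the group algebras of free-by-$\Z_p$ pro-$p$-groups as skew power series rings and show that their \emph{mild flag presentations} are strongly free. None of the results of \cite{An,Ef,Ga1,Ga2,JS} is used below.

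\section{Mild pro-$2$-groups and skew polynomial rings}

We begin with the definitions; for the standard facts on pro-$2$-groups see \cite{Koch} or \cite{NSW}, Ch.~III, \S9. Let $F$ be the free pro-$2$-group on $x_0,\ldots,x_n$ and let $A=\F_2\langle X_0,\ldots,X_n\rangle$ be the free associative algebra, graded by $\deg X_i=1$. We write $[a,b]=ab-ba$ for elements of an algebra. By means of the Magnus expansion $x_i\mapsto 1+X_i$, we view $F$ as a group of noncommutative power series over $\F_2$. Its \emph{Zassenhaus filtration} is
\[
 F_{(k)}=\{f\in F\mid f\equiv 1 \bmod \deg\ge k\}.
\]
Taking the term of degree $k$ is a continuous homomorphism from $F_{(k)}$ to the degree $k$ part of $A$, with kernel $F_{(k+1)}$. It is invariant under conjugation by $F$. The lowest nonzero term of $f-1$ is the \emph{initial form} of $f\neq 1$. The group $F_{(2)}$ is the Frattini subgroup of $F$ and is topologically generated by squares.

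Let $G=F/R$ be a \emph{minimal presentation}, that is, $R\subseteq F_{(2)}$. Then $G$ has generator rank $n+1$. Its relation rank is $\dim_{\F_2}R/R^2[R,F]$, the least number of elements generating $R$ as a closed normal subgroup. Its \emph{Zassenhaus invariant} $\z(G)$ is the supremum of all $k$ with $R\subseteq F_{(k)}$.

\begin{defi}[cf.\ \cite{Ga2}, \S2]\label{mild}
Homogeneous elements $\rho_1,\ldots,\rho_m\in A$ of degrees $s_1,\ldots,s_m$ are \emph{strongly free} if the Poincar\'e series $B(t)=\sum_k(\dim B_k)\,t^k$ of $B=A/(\rho_1,\ldots,\rho_m)$ is
\[
 B(t)=\frac{1}{1-(n+1)t+t^{s_1}+\cdots+t^{s_m}}.
\]
The group $G$ is \emph{mild} (for the Zassenhaus filtration) if it has a minimal presentation in which $R$ is generated, as a closed normal subgroup, by elements with strongly free initial forms.
\end{defi}

Let $\lambda\colon F\to\Z/4\Z$ be the homomorphism with $\lambda(x_0)=1$ and $\lambda(x_i)=0$ for $i\ge1$.

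\begin{lemm}\label{initial}
Let $y\in F_{(2)}$ and let $Y$ be its term of degree $2$.
\begin{itemize}
\item[\rm(i)] $Y$ is a linear combination of the elements $X_j^2$ and $[X_j,X_k]$.
\item[\rm(ii)] If $\lambda(y)=2$, then $X_0^2$ has coefficient $1$ in $Y$.
\item[\rm(iii)] If $l\equiv1\bmod 4$, then $yx_iy^{-1}x_i^{-l}\equiv 1+[Y,X_i]\bmod\deg\ge4$.
\end{itemize}
\end{lemm}

\begin{proof}
It suffices to check (i) for a square $y=f^2=1+(f-1)^2$. In that case $Y$ has the form
\[
 \Bigl(\sum_j a_jX_j\Bigr)^2=\sum_j a_jX_j^2+\sum_{j<k}a_ja_k[X_j,X_k].
\]
For (ii), put $X_1=\cdots=X_n=0$ and $X_0^4=0$. This sends each $f\in F$ to $(1+X_0)^{\lambda(f)}$, and hence $y$ to $1+X_0^2$. For (iii), we may replace $l$ by $1$ because $x_i^4=1+X_i^4$, and
\[
 yx_iy^{-1}x_i^{-1}-1=[y-1,X_i]\,y^{-1}x_i^{-1}\equiv[Y,X_i]\bmod\deg\ge4.\qedhere
\]
\end{proof}

The next result is all the algebra we need.

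\begin{prop}\label{skew}
Let $Y_1,\ldots,Y_n$ be linear combinations of the elements $X_j^2$ and $[X_j,X_k]$, in each of which $X_0^2$ has coefficient $1$. Then the cubic forms $\rho_i=[Y_i,X_i]$, $1\le i\le n$, are linearly independent and strongly free.
\end{prop}

\begin{proof}
For $j\ge 1$ the monomial $X_0^2X_j$ occurs in $\rho_i$ exactly when $i=j$. This gives the linear independence.

Let $C$ be the free $\F_2$-algebra on $X_1,\ldots,X_n,Z_1,\ldots,Z_n$, with $\deg X_j=1$ and $\deg Z_j=2$. By hypothesis there are $P_i\in C$ of degree $2$ such that $Y_i=X_0^2+P_i$ after the substitution $Z_j=[X_0,X_j]$. Under the same substitution,
\[
 \rho_i=[X_0^2,X_i]+[P_i,X_i]=[X_0,Z_i]+[P_i,X_i].
\]
Thus $B=A/(\rho_1,\ldots,\rho_n)$ is the algebra with generators $X_0,X_i,Z_i$ and relations
\[
 [X_0,X_i]=Z_i,\qquad [X_0,Z_i]=[P_i,X_i]\qquad(1\le i\le n).
\]
Since $C$ is free, it has a derivation $\delta$ with $\delta(X_i)=Z_i$ and $\delta(Z_i)=[P_i,X_i]$. By the Leibniz rule, the relations are equivalent to
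\begin{equation*}\tag{$*$}
 X_0c=cX_0+\delta(c)\qquad\text{for all }c\in C.
\end{equation*}
In other words, $B$ is the skew polynomial ring $C[X_0;\delta]$ of O.~Ore \cite{Ore}.

By $(*)$, every element of $B$ can be written as $\sum_k c_kX_0^k$ with $c_k\in C$. To see that the $c_k$ are unique, let $C$ act on $\bigoplus_{k\ge0}CT^k$ by left multiplication and let $X_0$ act by $cT^k\mapsto cT^{k+1}+\delta(c)T^k$. These operators satisfy $(*)$, so they define an action of $B$, and $\sum c_kX_0^k$ sends $1$ to $\sum c_kT^k$. Consequently
\[
 B(t)=\frac{C(t)}{1-t}=\frac{1}{(1-nt-nt^2)(1-t)}=\frac{1}{1-(n+1)t+nt^3}.\qedhere
\]
\end{proof}

\section{Generators and relations for totally real pro-$2$-extensions}

In this section $S=\{l_0,l_1,\ldots,l_n\}$, where $l_0=2$ and $l_1,\ldots,l_n$ are any distinct odd primes. Put $G=G_S(2)$ and $\Gamma=\Gal(\overline{\Q}|\Q)$. For each place $v$ of $\Q$ we fix a decomposition group $\Gamma_v\subseteq\Gamma$ with inertia group $I_v$, where $I_\infty=\Gamma_\infty$. The projection $q\colon\Gamma\to G$ is the largest pro-$2$-quotient which kills $I_v$ for all $v\notin S$, including $v=\infty$. We use the following classical facts.

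\begin{itemize}
\item[(A)] For an odd prime $l$, the maximal pro-$2$-quotient of $\Gamma_l$ has the pro-$2$ presentation $\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^l\rangle$, where $\sigma$ is a Frobenius lift and $\tau$ generates the image of $I_l$. The group $I_l$ has exactly one character of order $2$. See \cite{NSW}, Ch.~VII, \S5.
\item[(B)] A nonzero class in $H^2(\Gamma,\{\pm1\})=\Br(\Q)[2]$ has nonzero restriction to $\Gamma_v$ for at least two places $v$. This follows from the exactness of $0\to\Br(\Q)\to\bigoplus_v\Br(\Q_v)\to\Q/\Z$, see \cite{NSW}, Th.~8.1.17.
\end{itemize}

The quadratic subfields of $\Q_S(2)$ are the fields $\Q(\sqrt d)$ with $d>1$ dividing $l_0\cdots l_n$. Hence the Frattini quotient of $G$ is the Galois group of
\[
 M=\Q(\sqrt{l_0},\ldots,\sqrt{l_n}).
\]
For $1\le i\le n$ let $\sigma_i,\tau_i\in G$ be the images of the elements $\sigma,\tau$ of (A) for $l=l_i$. Then $\tau_i$ changes the sign of $\sqrt{l_i}$ and fixes the other $\sqrt{l_j}$. Replacing $\sigma$ by $\sigma\tau$ if necessary, which does not alter the presentation in (A), we arrange that $\sigma_i$ fixes $\sqrt{l_i}$. Let $\tau_0\in G$ be any element which changes the sign of $\sqrt2$ and fixes the other $\sqrt{l_j}$.

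By Burnside's basis theorem, $x_i\mapsto\tau_i$ defines a minimal presentation $G=F/R$. We choose preimages $y_i\in F$ of the $\sigma_i$ and obtain elements
\[
 r_i=y_ix_iy_i^{-1}x_i^{-l_i}\in R,\qquad 1\le i\le n.
\]

\begin{prop}[Koch]\label{pres}
The elements $r_1,\ldots,r_n$ generate $R$ as a closed normal subgroup of $F$.
\end{prop}

\begin{proof}
Suppose they generate a smaller closed normal subgroup $R'$. Then $R/R'$ has nontrivial image in some finite quotient of $F/R'$. A nontrivial normal subgroup of a finite $2$-group has a subgroup of index $2$ which is normal in the whole group. So there is a closed normal subgroup $N$ of $F$ with $R'\subseteq N\subset R$ and $(R:N)=2$, and $E=F/N$ is a central extension
\[
 1\longrightarrow\{\pm1\}\longrightarrow E\longrightarrow G\longrightarrow1.
\]
We show that it splits. This is absurd, since $G\times\{\pm1\}$ has generator rank $n+2$, whereas $E$ is a quotient of $F$.

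The obstruction to lifting $q$ to $E$ is a class in $H^2(\Gamma,\{\pm1\})$, whose restriction to $\Gamma_v$ is the obstruction to lifting $q|_{\Gamma_v}$. If $v\notin S$, then $q|_{\Gamma_v}$ lifts because it factors through $\Gamma_v/I_v$, which is $\widehat{\Z}$ or trivial. If $v=l_i$ with $i\ge1$, then $\sigma\mapsto y_iN$, $\tau\mapsto x_iN$ defines a lift by (A), because $r_i\in N$. Only the place $2$ remains, so the obstruction vanishes by (B). Let $\varphi\colon\Gamma\to E$ be a lift of $q$.

For $v\notin S$ we have $\varphi(I_v)\subseteq\{\pm1\}$. Let $\Sigma$ be the set of those $v\notin S$ with $\varphi(I_v)\neq1$. It is finite: if $U$ is an open normal subgroup of $E$ not containing $-1$, every $v\in\Sigma$ ramifies in the number field cut out by $\Gamma\to E/U$. Let $d$ be the product of the elements of $\Sigma$, with $\infty$ read as $-1$, and let $\chi\colon\Gamma\to\{\pm1\}$ describe the action on $\sqrt d$. For $v\notin S$, and hence $v\ne2$, the character $\chi$ is nontrivial on $I_v$ precisely when $v\in\Sigma$. As $I_v$ has only one character of order $2$, the maps $\chi$ and $\varphi$ agree on $I_v$. Thus $\chi\varphi\colon\Gamma\to E$ is a lift of $q$ which kills $I_v$ for all $v\notin S$. Since $E$ is a pro-$2$-group, $\chi\varphi$ factors through $G$ and gives the required splitting.
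\end{proof}

\section{Relations of degree three}

It remains to locate the Frobenius elements $\sigma_i$ in two abelian fields.

\begin{theo}\label{main}
Let $S=\{2,l_1,\ldots,l_n\}$, where $n\ge1$ and the $l_i\equiv9\bmod16$ are distinct primes with $\bigl(\frac{l_i}{l_j}\bigr)=1$ for $i\neq j$. Then $G=G_S(2)$ is mild, with generator rank $n+1$, relation rank $n$ and $\z(G)=3$.
\end{theo}

\begin{proof}
We keep the notation of the previous section, where the generator rank was determined. Let $1\le i\le n$. The element $\sigma_i$ fixes $\sqrt{l_i}$ by construction. It fixes $\sqrt2$ because $l_i\equiv1\bmod8$, and it fixes the remaining $\sqrt{l_j}$ because $\bigl(\frac{l_j}{l_i}\bigr)=1$. So $\sigma_i$ is trivial on $M$, which means that $y_i\in F_{(2)}$. Let $Y_i$ be the term of degree $2$ of $y_i$.

The real subfield $K$ of $\Q(\zeta_{16})$ is contained in $\Q_S(2)$. Its Galois group $(\Z/16\Z)^\times/\{\pm1\}$ is cyclic of order $4$, and it is generated by $\tau_0|_K$ because $\tau_0$ moves $\sqrt2\in K$. The elements $\tau_1,\ldots,\tau_n$ are trivial on $K$, since no odd prime ramifies there. Identifying $\tau_0|_K$ with $1\in\Z/4\Z$, we see that the projection $F\to\Gal(K|\Q)$ is $\lambda$. The Frobenius $\sigma_i|_K$ is the class of $9$, which has order $2$. Hence $\lambda(y_i)=2$.

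By \pref{initial}(i) and (ii), the $Y_i$ satisfy the hypothesis of \pref{skew}. The forms $\rho_i=[Y_i,X_i]$ are therefore linearly independent and strongly free, and by \pref{initial}(iii) they are the initial forms of the $r_i$. Together with \pref{pres}, this shows that $G$ is mild and that $R$ lies in $F_{(3)}$ but not in $F_{(4)}$, so $\z(G)=3$. Finally, $R^2[R,F]\subseteq F_{(4)}$. The $r_i$ are thus linearly independent in $R/R^2[R,F]$, which they span, and the relation rank is $n$.
\end{proof}

\begin{rema}
The elements $P_i$ in the proof of \pref{skew} never had to be computed. It is among their coefficients that the R\'edei symbols of the primes in $S$ appear. The formula for these coefficients and the construction of fab groups, both in \cite{Ga1}, are further results which we do not reprove.
\end{rema}

\begin{exam}
The primes $41$ and $73$ are congruent to $9$ modulo $16$, and $\bigl(\frac{41}{73}\bigr)=\bigl(\frac{73}{41}\bigr)=\bigl(\frac{32}{41}\bigr)=1$. So $G_S(2)$ is mild for $S=\{2,41,73\}$, with three generators and two cubic relations. Their initial forms define a skew polynomial ring over a free algebra on four generators, with Poincar\'e series $1/(1-3t+2t^3)$.
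\end{exam}

\end{document}
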